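\documentclass[preprint]{elsarticle}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The exact order of highly connected monochromatic subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,k)$ be the order of the largest $k$-connected monochromatic subgraph that is guaranteed in a 2-edge-colored $K_n$.
Lo, Wu, and Xie proved that $m(n,k)=n-2k+2$ when $k\ge16$ and $n>5k-2.5-\sqrt{8k-\frac{31}{4}}$, and that this threshold is sharp.
We determine $m(n,k)$ exactly for all $k\ge2$ and all $n\ge\frac{17}{4}(k-1)$.
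In particular, we remove the condition $k\ge16$, and we lower Matula's bound on the Ramsey number of $k$-connected graphs from about $4.91(k-1)$ to $\lceil4.25(k-1)\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

In every 2-edge-coloring of a complete graph, one of the colors forms a connected spanning subgraph.
A natural problem in Ramsey theory is to find what remains of this fact for higher connectivity.
By a theorem of Mader \cite{Mader72}, there is a least integer $r_2(k)$ such that every 2-edge-colored complete graph of that order has a $k$-connected monochromatic subgraph.
In 1983, Matula \cite{Mat83} showed that $4k-3\le r_2(k)<(3+\sqrt{11/3})(k-1)+1$ for $k\ge2$.

To measure the size of such a subgraph, let $m(n,k)$ be the minimum, over all 2-edge-colorings of $K_n$, of the largest order of a $k$-connected monochromatic subgraph (counted as $0$ if there is none).
In 2008, Bollob\'as and Gy\'arf\'as \cite{BG08} gave a coloring showing $m(n,k)\le n-2k+2$ for $n>4(k-1)$, and they expected it to be optimal.

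\begin{conj}\label{conjBG}
If $n>4(k-1)$, then $m(n,k)=n-2k+2$.
\end{conj}

They settled the case $k\le2$.
The equality was then obtained for $k=3$ and for $n\ge13k-15$ by Liu, Morris, and Prince \cite{LMP09}, and for $n>6.5(k-1)$ by Fujita and Magnant \cite{FM11}.
A proof of the whole conjecture appeared in \cite{Lu16}, but it has a gap (see \cite{LWX}).
In fact, Lo, Wu, and Xie \cite{LWX} disproved the conjecture with a coloring on $\lfloor5k-2.5-\sqrt{8k-31/4}\rfloor$ vertices, and they proved the equality for every larger $n$ provided that $k\ge16$.
Their theorem does not say how far $m(n,k)$ drops below this threshold.

We answer this question for all $n\ge\frac{17}{4}(k-1)$. Throughout the paper, $k\ge2$ and
\[
d=k-1,\qquad e=n-4d\ge1 .
\]

\begin{definition}
An integer $t$ with $1\le t\le e$ is {\bf feasible} if there are non-negative integers $\omega,\sigma,\tau$ such that
\begin{gather}
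\omega+\sigma+\tau=d+2t-e,\qquad \sigma\ge t,\tag{F1}\label{F1}\\
\tau(\omega+\sigma)+t\omega\ge t(2d+t),\tag{F2}\label{F2}\\
\sigma\tau+t(\tau+\omega)\ge t(d+t).\tag{F3}\label{F3}
\end{gather}
Let $t^*=t^*(n,k)$ be the largest feasible integer, or $0$ if no integer is feasible.
\end{definition}

\begin{theorem}\label{main}
Let $k\ge2$.
\begin{enumerate}
\item If $n\ge\frac{17}{4}(k-1)$, then every 2-edge-colored $K_n$ has a $k$-connected monochromatic subgraph with at least $n-2k+2-t^*$ vertices.
\item If $n>4(k-1)$, then some 2-edge-colored $K_n$ has no $k$-connected monochromatic subgraph with more than $n-2k+2-t^*$ vertices.
\end{enumerate}
Hence $m(n,k)=n-2k+2-t^*(n,k)$ for all $n\ge\frac{17}{4}(k-1)$.
\end{theorem}

We record three explicit consequences.

\begin{coro}\label{explicit}
Let $k\ge2$ and $d=k-1$.
\begin{enumerate}
\item If $n>5k-2.5-\sqrt{8k-\frac{31}{4}}$, then $m(n,k)=n-2k+2$.
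\item If $\frac{17}{4}d\le n\le\frac{13}{3}d$, then $m(n,k)=9d-2n+\big\lceil\sqrt{8(n-3d)(n-4d)}\,\big\rceil$.
\item If $n\ge\frac{17}{4}d$, then $m(n,k)>2d$, so $r_2(k)\le\lceil\frac{17}{4}d\rceil$. If $4d<n\le\frac{7+\sqrt2}{2}d\approx4.207d$, then $m(n,k)\le2d$.
\end{enumerate}
\end{coro}

Our work builds on \cite{LWX}.
The decomposition, the edge count and the labeling of pairs of blocks in Section~2 are adapted from that paper.
So is the construction: for $t=1$, it and the inequalities \eqref{F2} and \eqref{F3} are essentially theirs.
The new steps are the two estimates derived from the count.
One reduces an arbitrary pair of decompositions to one block of each color, with no loss in the parameters.
The other handles decompositions whose last block removes many more vertices than required.

Section~2 sets up the decompositions. Theorem~\ref{main}(1) is proved in Sections~3 and~4, and Theorem~\ref{main}(2) in Section~5.

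\section{Structures of colorings without large $k$-connected subgraphs}

A graph is $k$-connected if it has at least $k+1$ vertices and stays connected after the removal of any $k-1$ or fewer vertices.
We write $x^+=\max\{x,0\}$ and $V=V(K_n)$.
In this section, $1\le t\le e$, and we fix a red/blue coloring in which every $k$-connected monochromatic subgraph has at most $n-2d-t$ vertices.

\begin{definition}
A {\bf red decomposition} is a sequence $((A_i,C_i,D_i))_{i=1}^{l}$ such that, with $V_1=V$ and $V_{i+1}=C_i\cup D_i$,
\begin{enumerate}
\item $V_i$ is the disjoint union of $A_i,C_i,D_i$, and all edges between $A_i$ and $D_i$ are blue;
\item $|C_i|=d$ and $1\le|A_i|\le\min\{d,|D_i|\}$;
\item $|V_{l+1}|\le n-2d-t<|V_l|$.
\end{enumerate}
A {\bf blue decomposition} $((U_s,X_s,Y_s))_{s=1}^{l'}$, with sets $V'_s$, is defined by exchanging the colors.
The sets $A_i$ and $U_s$ are the red and blue {\bf blocks}. Blocks of one color are ordered by their indices.
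\end{definition}

\begin{lemma}
Red and blue decompositions exist.
\end{lemma}

\begin{proof}
As long as $|V_i|>n-2d-t\ge2d$, the red graph on $V_i$ has at least $d+2$ vertices and is not $k$-connected.
So it has a cut $C_i$ of size exactly $d$ that separates non-empty sets $A_i,D_i$ with $|A_i|\le|D_i|$.

Suppose $|A_i|\ge k$. Then $A_i\cup D_i$ spans a blue $k$-connected graph with at least $2k$ vertices.
For $j<i$, at most $d$ of these lie outside $D_j$, so each vertex of $A_j$ has at least $k$ blue neighbors among them.
Thus $V\setminus C_i$ spans a blue $k$-connected graph of order $n-d$, a contradiction. The blue case is symmetric.
\end{proof}

Fix the two decompositions. We will sometimes leave part of a last block out of the count, in the following way.
Fix a linear order of $V$.
The \emph{red order} lists $A_1,\dots,A_l,V_{l+1}$ in turn, each in the fixed order; the \emph{blue order} is defined likewise.
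Let $E\subsetneq A_l$ be a final segment of $A_l$ in the blue order, and let $E'\subsetneq U_{l'}$ be a final segment of $U_{l'}$ in the red order.
We call $A_l$ \emph{trimmed} if $E\ne\emptyset$, and $U_{l'}$ \emph{trimmed} if $E'\ne\emptyset$. All other blocks are \emph{whole}.
The blocks themselves are not changed. Put
\[
A=\bigcup_iA_i\setminus E,\qquad U=\bigcup_sU_s\setminus E',\qquad W=A\cap U,\qquad Z=V\setminus(A\cup U).
\]
Write $|A|=2d+a$, $|U|=2d+u$, $|W|=w$, $|Z|=z$, and
\[
h=a+u-e=w-z,\qquad \tau=d-z,\qquad M=au+d(a+u).
\]
Then $w+\tau=d+h$. If no block is trimmed, then $a,u\ge t$.

For any $i$ and $s$, an edge between $A_i\cap Y_s$ and $U_s\cap D_i$ would be both blue and red, so one of these two sets is empty.
We can therefore label each pair $(i,s)$ \emph{red} or \emph{blue} so that $U_s\cap D_i=\emptyset$ for red pairs and $A_i\cap Y_s=\emptyset$ for blue pairs.
For a red block $K=A_i$, define
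\[
N_K=U\cap\bigcup_{s:\,(i,s)\text{ red}}U_s,\qquad G_K=K\cap A\cap N_K,
\]
\[
g_K=|G_K|,\qquad f_K=|K\cap W|-g_K,\qquad b_K=|(K\cap A)\setminus U|,\qquad c_K=|C_i\setminus N_K|.
\]
For blue blocks we use the symmetric definitions.
The sets $G_K$ partition $W$, and we call $K$ the \emph{home} of the vertices of $G_K$.
A whole block satisfies $|K|=b_K+g_K+f_K\le d$.

\begin{claim}\label{basic}
The following statements hold, and so do those obtained by exchanging the colors.
\begin{enumerate}
\item If $(i,s)$ is red and $A_i\cap U_s\ne\emptyset$, then $D_i\cap V'_s\subseteq X_s$.
\item If $K=A_i$ is whole and $g_K>0$, then $\sum_{j>i}b_{A_j}\le\tau+c_K$. In particular, $\tau+c_K\ge0$.
\item If $A_i$ and $U_s$ are whole and intersect, then $c_{A_i}+c_{U_s}\ge z$.
\end{enumerate}
\end{claim}

\begin{proof}
If $A_i\cap U_s\ne\emptyset$, then $D_i\cap Y_s=\emptyset$, since an edge between these two sets would have both colors.
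This gives (1). It also gives $Z\subseteq C_i\cup X_s$ when both blocks are whole, and (3) follows.
In (2), part (1) applies for some $s$, so $|D_i\setminus U|\le d$.
Hence $z+\sum_{j>i}b_{A_j}\le|V_{i+1}\setminus U|\le d+c_K$.
\end{proof}

Two vertices of $W$ are \emph{linked} if one of them lies in the home of the other.
Vertices with disjoint homes are not linked.
If each of two vertices lies in the home of the other, then they have the same home, because the home is determined by the pair of blocks containing a vertex.
So there are exactly $\sum_Kg_Kf_K$ linked pairs with homes of different colors, and $\sum_K\binom{g_K}{2}$ other linked pairs.

\begin{claim}\label{count}
Summing over the blocks of both colors,
\[
2M\le w^2-2wz+\sum_K\big(2g_K|K|-g_K^2-2b_Kc_K\big).
\]
\end{claim}

\begin{proof}
Exactly $|A||U|-\binom{w+1}{2}+wz$ edges meet both $A$ and $U$.
Take such an edge, and let $A_i$ and $U_s$ be the first blocks of each color that it meets.
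It lies in $V_i\cap V'_s$, and it meets both $A_i\cap A$ and $U_s\cap U$.
We show that it is of one of the following kinds, up to exchanging the colors:
\begin{enumerate}
\item[(i)] it joins $A_i\cap W$ to $C_i$;
\item[(ii)] it joins $(A_i\cap A)\setminus U$ to $C_i\cap N_{A_i}$;
\item[(iii)] it lies inside $A_i$ and meets $G_{A_i}$.
\end{enumerate}
If only one end is in $A_i\cup U_s$, then that end is in $A_i\cap U_s\cap W$. The other end is not in $D_i\cap Y_s$, so we have (i).

Otherwise the ends can be named $x\in A_i$ and $y\in U_s$. By symmetry let $(i,s)$ be red, so that $y\in A_i\cup C_i$.
If $y\in C_i$, we have (i) or (ii).
If both ends are in $A_i$, rename them so that $y\in U_s\cap U$. If $y\in A$, then $y\in G_{A_i}$.
If not, then $y\in E$ and $x\in A_l\setminus E$. So $x$ precedes $y$ in the blue order, and $x\in U_s$ by the choice of $s$.
The two orders agree on $A_l\cap U_s$, so $y\notin E'$ implies $x\notin E'$. Thus $x\in G_{A_i}$, and we have (iii).

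There are at most $d(|A|+|U|)-\sum_Kb_Kc_K$ edges of the first two kinds, and at most $\sum_K\big(g_K|K|-\binom{g_K+1}{2}\big)$ of the third.
Since $|A||U|-d(|A|+|U|)=M$ and $\sum_Kg_K=w$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{main}(1)}

We first relate feasibility to a single quadratic inequality.

\begin{lemma}\label{arith}
Let $1\le t\le e$.
\begin{enumerate}
\item If $t$ is feasible, then $(d+3t-e)^2\ge8t(d+t)$, or equivalently $(d-t-e)^2\ge8te$. Moreover, $t<d/4$.
\item If $e\le d/3$ and $(d-t-e)^2\ge8te$, then $t$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{F2} and $\sigma\ge t$, we have $(\omega+\sigma)(\tau+t)\ge2t(d+t)$. The two factors sum to $d+3t-e$, which gives the inequality.
As $d+3t-e\le d+2t$, we also get $d^2\ge4t(d+t)$.

(2) Let $N=d+t-e$. The hypothesis is equivalent to $N^2\ge4t(d+e)$.
Take $\sigma=t$, $\tau=\lceil N/2\rceil$ and $\omega=\lfloor N/2\rfloor$.
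Then $\tau\omega\ge t(d+e)$ and $\tau\ge e$, which are \eqref{F2} and \eqref{F3}.
\end{proof}

If $e\ge d/4$, then $t^*+1\le e$ by Lemma~\ref{arith}(1). So Theorem~\ref{main}(1) follows from the next statement with $t=t^*+1$.

\begin{prop}\label{key}
Let $e\ge d/4$ and $1\le t\le e$. If $m(n,k)\le n-2d-t$, then $t$ is feasible.
\end{prop}

Suppose that $m(n,k)\le n-2d-t$ but $t$ is not feasible, and use the notation of Section~2.
Small values of $h$ are handled by the following claim, whose proof occupies Section~4.

\begin{claim}\label{small}
If no block is trimmed and $h\le d/5$, then $h>0$ and $4M\le(d+2h)^2$.
\end{claim}

The remaining inequalities are homogeneous.
Until the end of the proof of Proposition~\ref{key}, we divide all cardinalities and parameters by $d$.
Thus $d=1$, $e\ge\frac14$ and $M=e+au+h$. Let
\[
\rho(h)=\tfrac13\big((1-h)^++2h^2\big).
\]

\begin{claim}\label{rough}
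If $\kappa$ blocks are trimmed, each of size at most $\frac23$, then $e+au\le\rho(h)+\frac{\kappa}{72}$.
\end{claim}

\begin{proof}
Let $\xi_K=2g_K|K|-g_K^2-g_K-2b_Kc_K$. Since $w=z+h$, Claim~\ref{count} reads
\[
2(e+au)\le h^2-h+z-z^2+\sum_K\xi_K .
\]
A trimmed block has $\xi_K\le g_K(\frac13-g_K)\le\frac1{36}$.
A whole block has $|K|\le1$, so $\xi_K\le b_K(g_K-2c_K)+g_Kf_K$.
Call a block \emph{strong} if it is whole and $g_K>2c_K$, and let
\[
\Xi=\sum_{K\text{ strong}}b_K(g_K-2c_K)+\sum_Kg_Kf_K .
\]
It suffices to prove $\Xi\le\Xi_0+\frac23(h-1)^+$, where
\[
\Xi_0=z^2-z+\frac{2+h+h^2}{3}=\frac13+\frac{w^2}{4}+\frac34\eta^2,\qquad \eta=\frac{2+h}{3}-z .
\]
Let $w_R$ and $w_B$ be the sums of $g_K$ over the red and over the blue blocks. Then $\sum_Kg_Kf_K\le w_Rw_B\le w^2/4$.

Suppose two strong blocks intersect. By Claim~\ref{basic}(3), the first sum in $\Xi$ is at most $w-2z=\eta+\frac23(h-1)$.
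As $\eta\le\frac13+\frac34\eta^2$, we are done.

So assume that the strong blocks are pairwise disjoint.
Let $\gamma$ and $\gamma'$ be the sums of $g_K$ over the strong red and the strong blue blocks.
Then $\sum_Kg_Kf_K\le w_Rw_B-\gamma\gamma'$.

Fix $\theta\in[\tau^+,1]$. List the strong red blocks with $b_K>\theta$ in order as $K_1,K_2,\dots$, and put $\pi_j=b_{K_j}-\theta$ and $\Pi=\sum_j\pi_j$.
We have $g_{K_j}\le1-\theta-\pi_j$, and Claim~\ref{basic}(2) gives $c_{K_j}\ge\sum_{r>j}\pi_r$. Therefore
\begin{align*}
\sum_{K\text{ strong red}}b_K(g_K-2c_K)
&\le\theta\gamma+\sum_j\pi_j\Big(1-\theta-\pi_j-2\sum_{r>j}\pi_r\Big)\\
&=\theta\gamma+\Pi(1-\theta-\Pi)\le\theta\gamma+\frac{(1-\theta)^2}{4}.
\end{align*}
Choose $\theta=1-2\alpha$ with $\alpha=\min\{\gamma,(1-\tau^+)/2\}$. The bound becomes $\alpha(1-\alpha)+\tau^+(\gamma-\alpha)$.
Doing the same for blue, we get
\[
\Xi\le\alpha(1-\alpha)+\alpha'(1-\alpha')+\tau^+(\gamma-\alpha+\gamma'-\alpha')+w_Rw_B-\gamma\gamma',
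\]
where $0\le\alpha\le\gamma\le w_R$ and $0\le\alpha'\le\gamma'\le w_B$.

Keep $\alpha,\alpha'$ fixed. The right side is affine in each of $\gamma,\gamma'$, so it is largest at a corner of $[\alpha,w_R]\times[\alpha',w_B]$.
At $(\alpha,\alpha')$ it is at most $\frac13+\frac{w^2}{4}\le\Xi_0$, and this corner is a maximum if $\tau\le0$.
Let $\tau=1-z>0$. At $(w_R,w_B)$ the value is at most
\[
\frac{z^2}{2}+(1-z)w=\Xi_0-\frac32\Big(z-\frac{2-h}{3}\Big)^2-\frac{h^2}{6}.
\]
At $(w_R,\alpha')$ it is at most
\[
\frac{z^2}{4}+\frac{(1-w_R)^2}{4}+w_R(1+h-w_R)\le\frac{z^2}{4}+\frac{1+h+h^2}{3}=\Xi_0-\frac34\Big(z-\frac23\Big)^2 .
\]
The last corner is symmetric to this one.
\end{proof}

In the other direction, the assumption that $t$ is not feasible gives a lower bound.

\begin{claim}\label{lower}
If $a,u\ge t$, then $e+au\ge\min\{\frac13,\frac{19+12h}{72}\}$.
\end{claim}

\begin{proof}
We may assume $\frac14\le e<\frac13$. Let $t_0=\frac23-2e$.
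If $t\le t_0$, then $t+e\le\frac5{12}$ and $te\le\frac1{24}$, so $t$ is feasible by Lemma~\ref{arith}(2).
Hence $a,u>t_0$, and $e+au\ge e+t_0(e+h-t_0)$.
For fixed $h$, the last expression is concave in $e$. It equals $\frac{19+12h}{72}$ at $e=\frac14$ and $\frac13$ at $e=\frac13$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Begin with no block trimmed, so that $a,u\ge t$.

\medskip\noindent
\emph{Case 1: $a,u\le e+\frac13$.}
If $h\le\frac15$, then Claim~\ref{small} gives $h>0$ and $e+au\le\frac14+h^2<\frac{19+12h}{72}<\frac13$, contrary to Claim~\ref{lower}.
If $\frac15<h<\frac12$, then $\rho(h)<\frac13$, and $\rho(h)<\frac{19+12h}{72}$ because $48h^2-36h+5<0$. So Claims~\ref{rough} and~\ref{lower} contradict each other.

Let $h\ge\frac12$. Since $a,u\le e+\frac13$, we have
\[
e+au\ge e+(e+\tfrac13)(h-\tfrac13)\qquad\text{and}\qquad e\ge\max\{\tfrac14,h-\tfrac23\}.
\]
Substitute the second bound into the right side of the first, and subtract $\rho(h)$.
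The resulting function of $h$ is concave on $[\frac12,\frac{11}{12}]$, with end values $\frac1{72}$ and $\frac1{432}$, and it is increasing for $h\ge\frac{11}{12}$.
Thus $e+au>\rho(h)$, contrary to Claim~\ref{rough}.

\medskip\noindent
\emph{Case 2: one of $a,u$, say $a$, exceeds $e+\frac13$.}
Replace every vertex by three copies, coloring the edges between copies of one vertex arbitrarily.
This turns the decompositions into decompositions with the same normalized parameters.
Claims~\ref{basic}, \ref{count} and~\ref{rough} use only the decompositions, so they still apply, and $\frac13$ now corresponds to a whole number of vertices.

We have $|A_l|\le|D_l|=1+e-a<\frac23$.
If $u>e+\frac13$, then likewise $|U_{l'}|<\frac23$, and we trim $U_{l'}$ to make $u=e+\frac13$.
Next we trim $A_l$ to make $a=e+(\frac13-u)^+$.
Both steps are possible, since in each color the blocks before the last have total size less than $2+t\le2+e$. We still have $a,u\ge t$.

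If $u\le\frac13$, then $\kappa=1$ and $h=\frac13$. Claim~\ref{lower} gives $e+au\ge\frac{23}{72}>\rho(\frac13)+\frac1{72}$, contrary to Claim~\ref{rough}.

If $u>\frac13$, then $a=e$ and $h=u\le e+\frac13$, so
\[
e+au-\rho(h)\ge(1+h)\max\{\tfrac14,h-\tfrac13\}-\rho(h).
\]
The right side is concave on $[\frac13,\frac7{12}]$, with end values $\frac1{27}$ and $\frac{13}{432}$, and it is increasing for $h\ge\frac7{12}$.
So it exceeds $\frac2{72}$, again contrary to Claim~\ref{rough}.
\end{proof}

We now return to unnormalized quantities, and deduce the corollary using both parts of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{explicit}]
(1) Let $\lambda=5k-3-n=d+2-e$. The hypothesis means that $\lambda<0$ or $\lambda^2+\lambda<8d$.
If $4e\le d-1$, then $\lambda\ge(3d+9)/4$, so $\lambda^2+\lambda-8d\ge(9d^2-62d+117)/16>0$. Hence $e\ge d/4$.

By Proposition~\ref{key}, it remains to show that $\lambda^2+\lambda\ge8d$ if $1$ is feasible. The computation follows \cite{LWX}.
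Take a solution $\omega,\sigma,\tau$, and let $w=\omega+\sigma=\lambda-\tau$.
If $\lambda\le7$, use $(\lambda+1)^2\ge8d+8$ from Lemma~\ref{arith}(1).
If $\omega\le\sigma+2$, then \eqref{F2} gives $w(\tau+\frac12)\ge2d$, so $(\lambda+\frac12)^2\ge8d+\frac14$ by integrality.
Finally, let $\lambda\ge8$ and $\omega\ge\sigma+3$. Here $\tau\ge1$ by \eqref{F1} and \eqref{F2}, so \eqref{F3} gives $2d+2\le(w-1)(\tau+1)+4\le\lambda^2/4+4$. Thus $\lambda^2\ge8d-8$, which suffices.

(2) By Lemma~\ref{arith}, $t^*$ is the integer part of the smaller root of $(d-t-e)^2=8te$. This root is $d+3e-\sqrt{8e(d+e)}\in[0,e)$.

(3) If $e\ge d/4$, then $t^*<e$. If $e\le(\sqrt2-1)d/2$, then $t=e$ is feasible by Lemma~\ref{arith}(2).
\end{proof}

\section{The case when $h\le d/5$}

Here we prove Claim~\ref{small}. The decompositions will give a solution of a relaxed form of \eqref{F1}--\eqref{F3}, so we first show that such a solution is enough.

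\begin{lemma}\label{relax}
Let $1\le t\le e$ and $a,u\ge t$ be integers. Suppose that non-negative integers $\omega,\sigma,\tau,\beta$ satisfy
\begin{gather}
\omega+\sigma+\tau=d+a+u-e,\qquad \omega+\tau\le d,\qquad \beta\le\min\{a,\sigma\},\label{R1}\\
\tau(\omega+\sigma)+\beta\omega\ge au+d(a+u),\label{R2}\\
\sigma\tau\ge\beta(e-a+\sigma).\label{R3}
\end{gather}
Then $t$ is feasible.
\end{lemma}

\begin{proof}
By \eqref{R2}, $\omega+\sigma>0$.
If $u>t$, decrease $u$ and $\omega$ by one; if $\omega=0$, decrease $u$ and $\sigma$ instead and set $\beta=0$.
The left side of \eqref{R2} drops by at most $\tau+\beta\le d+a$, and the right side drops by $d+a$.
If $a>t$, decrease $a,\beta,\sigma$ by one; if $\beta=0$, decrease $a$ and a positive one of $\omega,\sigma$ instead.
The left side of \eqref{R2} drops by at most $\omega+\tau\le d$, and \eqref{R3} survives because $\beta\le\sigma$.
So we may assume $a=u=t$.

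Now $e-a+\sigma=d+t-\omega-\tau$, so we are done if $\beta=t$. Let $j=t-\beta\ge1$, and put
\[
w=\omega+\sigma,\qquad \Delta=t(2d+t)-\tau w\le\beta\omega,\qquad \omega'=\lceil\Delta^+/t\rceil,\qquad\sigma'=w-\omega' .
\]
We check that $\omega',\sigma',\tau$ satisfy \eqref{F1}--\eqref{F3}. Condition \eqref{F2} holds by the choice of $\omega'$.
We have $w(d+\beta)\ge\tau w+\beta\omega+\beta^2\ge2t(d+\beta)$, so $w\ge2t$.
Hence $\Delta\le\beta(w-\beta)\le t(w-t)$, which gives $\sigma'\ge t$ and thus \eqref{F1}.

Given \eqref{F2}, condition \eqref{F3} follows from $\tau(\omega'-t)\le dt$. This is clear if $\Delta\le0$, so let $\Delta>0$.
Then $\sigma\ge\beta\ge1$, and \eqref{R3} gives $\tau\ge\beta$.
Rewrite \eqref{R3} as $(\tau-\beta)\omega\le\tau w+\beta\tau-\beta(d+t)$. Multiplying by $\beta$ and using $\beta\omega\ge\Delta$, we get
\[
\tau(\Delta-\beta^2)\le\beta t(2d+t)-\beta^2(d+t)=dt^2+\beta^2j-(d-\beta)j^2\le dt^2+\tau\beta j .
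\]
So $\tau(\Delta-\beta t)\le dt^2$. Since $\omega'-t\le\Delta/t-\beta$, the lemma follows.
\end{proof}

From now on, no block is trimmed, $h\le d/5<e$, and again $\tau=d-z$. Suppose that Claim~\ref{small} fails, that is,
\begin{equation}\label{contra}
h\le0\qquad\text{or}\qquad M>\tfrac14(d+2h)^2=\tfrac14d^2+h(d+h).
\end{equation}
We will show that $t$ is feasible.

Let $Q$ be the number of pairs in $W$ that are not linked, and let $\nu_K=g_K-c_K$.
Since $\sum_K(g_K^2+2g_Kf_K)=w^2-2Q$, Claim~\ref{count} becomes
\begin{equation}\label{exact}
M\le wh+\sum_Kb_K\nu_K-Q .
\end{equation}
Call a block $K$ \emph{active} if $\nu_K>0$.

\begin{claim}
There is an active block, and the active blocks are pairwise disjoint.
\end{claim}

\begin{proof}
If no block is active, then $M\le wh$, so $h>0$. Say $a\ge u$; then $a\ge(e+h)/2>h$.
So $M=au+d(e+h)>h(u+2d)\ge wh$, a contradiction.

If two active blocks intersect, then Claim~\ref{basic}(3) shows that the sum of $\nu_K$ over the active blocks is at most $w-z=h$. In particular $h>0$.
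By Claim~\ref{basic}(2), each active block has $b_K\le d-c_K\le d+\tau$.
Thus $M\le h(w+d+\tau)=h(2d+h)$, contrary to \eqref{contra}.
\end{proof}

Consider the first active red block. Denote its set $G_K$ by $G$, and its parameters $b_K,g_K,c_K,\nu_K$ by $b,g,c,\omega$.
Define $G',b',g',c',\sigma$ in the same way for the first active blue block.
If a color has no active block, its set is empty and its parameters are $0$.
Let $p$ be the sum of $\nu_K$ over all other active blocks, and let $q=w-\omega-\sigma-p$.
Then $q\ge c+c'$, so $\tau+q\ge0$ by Claim~\ref{basic}(2).

\begin{claim}\label{two}
$M\le wh+b\omega+b'\sigma-\omega\sigma+p(\tau-\omega-\sigma)-q\min\{\omega,\sigma\}$.
\end{claim}

\begin{proof}
Let $\mu=\min\{\omega,\sigma\}$. We use three disjoint families of unlinked pairs in \eqref{exact}.
First, there are $gg'\ge\omega\sigma+(c+c')\mu$ pairs between $G$ and $G'$.

Second, let $K$ be another active block, say a red one. No vertex of $G_K$ is linked to a vertex of $G\cup G'$, and $b_K\le\tau+c$ by Claim~\ref{basic}(2). So $K$ contributes at most
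\[
(\tau+c)\nu_K-g_K(g+g')\le\nu_K(\tau-\omega-\sigma)-c_K\mu .
\]

Third, let $K$ be a block that is not active. Then $b_K\nu_K\le0$, and no vertex of $G_K$ is linked to a vertex of the one of $G,G'$ that has the color of $K$. So $K$ contributes at most $-g_K\mu$.

The coefficients of $\mu$ in these three estimates add up to $q$, and the claim follows.
\end{proof}

\begin{claim}\label{large}
$\min\{\omega,\sigma\}\ge h$.
\end{claim}

\begin{proof}
Suppose that $\sigma\le\omega$ and $\sigma<h$. Then $h>0$ and $\omega>0$. As $b'\le d-\sigma$ and $d-w=\tau-h$, Claim~\ref{two} gives
\[
M\le wh+b\omega+\sigma(\tau-h)+p(\tau-\omega).
\]
If $\tau\ge\omega$, use $b\le d-\omega$ and $p\le w-\omega-\sigma$ to get
\[
M\le w(\tau+h)-h(\omega+\sigma)+\omega\sigma\le w(\tau+h)\le\tfrac14(d+2h)^2 .
\]
If $\tau<\omega$, use $b+\omega\le d-c$ and $-\tau\le c\le d$ to get
\[
M\le h(d+h)-(h-\sigma)\tau+b\omega\le h(d+h)+hc+\tfrac14(d-c)^2\le h(d+h)+\tfrac14d^2 .
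\]
Both bounds contradict \eqref{contra}.
\end{proof}

By symmetry, we may assume that there is an active red block; let $A_i$ be the first.
If there is also an active blue block, let $U_s$ be the first; exchanging the colors if necessary, we may assume that $(i,s)$ is red. Put
\[
\beta=b+\omega+\sigma-d\le\sigma,\qquad \omega_1=\omega+p,\qquad \tau_1=\tau+q .
\]
Then $\omega_1+\sigma+\tau_1=d+h$.
Since $b\omega+b'\sigma-\omega\sigma\le(\omega+\sigma)(d-\omega-\sigma)+\beta\omega$, Claims~\ref{two} and~\ref{large} give
\begin{equation}\label{merged}
M\le\tau_1(\omega_1+\sigma)+\beta\omega+ph .
\end{equation}

Suppose $\beta\le h^+$. Then $M\le(\tau_1+h^+)(\omega_1+\sigma)$.
If $h>0$, this contradicts \eqref{contra}. If $h\le0$, then Lemma~\ref{relax} applies to $(\omega_1,\sigma,\tau_1,0)$, and $t$ is feasible.
So we may assume $\sigma\ge\beta>h^+$. In particular, $U_s$ exists.

\begin{claim}\label{last}
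$\beta\le a$ and $\sigma\tau_1\ge\beta(e-a+\sigma)$.
\end{claim}

\begin{proof}
Since $(i,s)$ is red, the sets $X_s\cap N_{U_s}$, $A_i$ and $G'$ are disjoint subsets of $A$.
So $(d-c')+(b+g)+g'\le2d+a$, which gives $\beta\le a$.

Next we show $G'\subseteq C_i$. Suppose that $G'$ meets $A_j$ for some $j<i$. Then $Y_s\cap V_j\subseteq C_j$ by Claim~\ref{basic}(1).
Hence $(A_i\setminus U)\cup Z\subseteq C_j\cup(X_s\setminus N_{U_s})$, and so $b\le\tau+c'$.
This gives $\beta\le\tau+w-d=h$, a contradiction. Thus $G'\subseteq V_i$, and $G'$ avoids both $A_i$ and $D_i$.

As $|V\setminus A|=2d+e-a$ and $G'\subseteq C_i\cap A$, we get $|D_i\setminus A|\ge d+e-a+\sigma$.
Let $U_r$ be the first blue block that meets $G$. By Claim~\ref{basic}(1), $|D_i\cap V'_r|\le d$. So the set
\[
L=(D_i\setminus A)\cap(U_1\cup\dots\cup U_{r-1})
\]
has at least $e-a+\sigma$ vertices. Choose $S\subseteq G'$ with $|S|=\sigma$. We count the red edges between $S$ and $L$.

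Let $y\in L\setminus X_s$, say $y\in U_j$. Then $j\ne s$, since $U_s\cap D_i=\emptyset$.
If $j>s$, then $y\in Y_s$, and all edges from $y$ to $S$ are red.
If $j<s$, then $G\cup(A_i\setminus U)\cup S\subseteq V'_{j+1}$.
The vertex $y$ has at most $d$ blue neighbors in $V'_{j+1}$, and they include the $b+g$ vertices of $G\cup(A_i\setminus U)$.
In both cases $y$ has at least $\beta$ red neighbors in $S$.

A vertex of $S$ has at most $d$ red neighbors outside $A$, and they include $Z\setminus X_s$.
So it has at most $\tau+|Z\cap X_s|$ red neighbors in $L$.
Hence $\beta|L\setminus X_s|\le\sigma(\tau+|Z\cap X_s|)$.
Since $\beta\le\sigma$ and $|X_s\cap(Z\cup L)|\le c'$, we conclude that $\beta|L|\le\sigma(\tau+c')\le\sigma\tau_1$.
\end{proof}

As $\sigma\ge\beta>h$, we have $\omega_1+\tau_1\le d$, and \eqref{merged} gives $M\le\tau_1(\omega_1+\sigma)+\beta\omega_1$.
Together with Claim~\ref{last}, this shows that Lemma~\ref{relax} applies to $(\omega_1,\sigma,\tau_1,\beta)$.
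So $t$ is feasible, contrary to our assumption. This proves Claim~\ref{small} and Theorem~\ref{main}(1).

\section{The construction}

We now prove Theorem~\ref{main}(2). Partition $V$ into five sets $A',B,U',T,Z$, and start from the following coloring.
\begin{itemize}
\item Red: the edges inside $B$, $U'$ and $Z$, and those between the pairs $A'U'$, $BT$, $U'T$, $U'Z$, $TZ$.
\item Blue: the edges inside $A'$ and $T$, and those between the pairs $A'B$, $A'T$, $A'Z$, $BU'$, $BZ$.
\end{itemize}
If $t^*=0$, let $|A'|=|B|=|U'|=|T|=d$. This is essentially the example of \cite{BG08}.
A red $k$-connected subgraph lies in $B\cup T$ or avoids $A'\cup B$, and a blue one lies in $T\cup A'$ or avoids $U'\cup T$.
So it has at most $n-2d$ vertices.

Now let $t=t^*\ge1$, and take a solution of \eqref{F1}--\eqref{F3} with $\sigma$ minimum. Put $J=t(d+t-\omega)-\sigma\tau$. Then
\begin{equation}\label{J}
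0<J\le t\tau\qquad\text{and}\qquad \omega\tau-J\ge dt .
\end{equation}
The last two inequalities are \eqref{F3} and \eqref{F2}. For the first, if $\sigma=t$, then $J=te$.
If $\sigma>t$, then $(\omega+1,\sigma-1,\tau)$ must violate \eqref{F3}, so $J>(t-1)\tau+t$.

By \eqref{F1}, we have $\omega+\tau\le d$ and $\omega+\sigma\le d+t$. By \eqref{J}, $\omega\ge t$, and hence $\sigma\le d$. So we may take
\[
|A'|=|T|=d,\qquad |B|=d+t-\sigma,\qquad |U'|=d+t-\omega,\qquad |Z|=d-\tau,
\]
which add up to $n$, and choose $W_1=\{v_1,\dots,v_\omega\}\subseteq B$ and $W_2\subseteq T$ with $|W_2|=\sigma$.

Since $J\le t\min\{\tau,|U'|\}$, we can give each $y\in U'$ a number $j(y)\in\{0,\dots,t\}$ so that these numbers sum to $J$ and at most $\tau$ of them are positive.
Let $\ell_i=|\{y:j(y)\ge i\}|\le\tau$. We need two bipartite graphs:
\begin{itemize}
\item $H_1$ between $A'$ and $W_1$, where each vertex of $A'$ has degree $t$ and $v_i$ has degree at most $\tau-\ell_i$;
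\item $H_2$ between $U'$ and $W_2$, where $y$ has degree $t-j(y)$ and each vertex of $W_2$ has degree $\tau$.
\end{itemize}
For $H_1$, we have $\sum_{i=1}^{\omega}(\tau-\ell_i)=\omega\tau-J\ge dt$.
Choose degrees for the $v_i$ within their bounds and with sum $dt$, and let the $v_i$ take their neighbors consecutively around a cyclic order of $A'$.
No edge is repeated, since $\tau\le d$.
The same method gives $H_2$, since $\sum_y(t-j(y))=\sigma\tau$ and $t\le\sigma$.

We change the coloring in two places.
Between $A'$ and $W_1$, the edges of $H_1$ are blue and the others are red.
Between $U'$ and $W_2$, the edges of $H_2$ are red and the others are blue.

Let $H$ be a red $k$-connected subgraph.
Each vertex of $A'$ has red degree $|U'|+\omega-t=d$, so $H$ avoids $A'$.
In the red graph on $V\setminus A'$, the $d$ vertices of $T$ separate $B$ from the rest. So if $H$ meets $B$, it lies in $B\cup T$ and has at most $2d$ vertices.
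Otherwise $H$ also avoids $W_2$, whose vertices have $|Z|+\tau=d$ red neighbors outside $A'\cup B$. Then $H$ misses at least $2d+t$ vertices.

Let $H$ be a blue $k$-connected subgraph.
Order $U'\cup W_1$ so that $v_1,\dots,v_\omega$ appear in this order and each $y\in U'$ comes after exactly $j(y)$ of them.
Delete these vertices one at a time.
When $y\in U'$ is deleted, it has $|B|-j(y)+\sigma-(t-j(y))=d$ blue neighbors left.
When $v_i$ is deleted, it has at most $|Z|+\ell_i+(\tau-\ell_i)=d$ blue neighbors left.
So $H$ avoids $U'\cup W_1$.
In the remaining blue graph, $A'$ separates $T$ from the rest. Hence $H$ either lies in $T\cup A'$, which has $2d$ vertices, or misses the $2d+t$ vertices of $U'\cup W_1\cup T$.

As $t\le e$, we have $2d\le n-2d-t$. So every $k$-connected monochromatic subgraph has at most $n-2d-t$ vertices, which proves Theorem~\ref{main}(2).

\section{Conclusion}

We have determined $m(n,k)$ for all $k\ge2$ and $n\ge\frac{17}{4}(k-1)$.
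The formula shows that Conjecture~\ref{conjBG} fails by an amount linear in $k$.
Indeed, for $d/4\le e\le d$, taking $\omega=0$ and $\sigma,\tau$ as equal as possible gives $t^*\ge\big\lfloor\frac{(d-e)^2}{4(d+e)}\big\rfloor$.

For $4(k-1)<n<\frac{17}{4}(k-1)$, we have proved only the upper bound in Theorem~\ref{main}(2), and we have not determined $r_2(k)$.
By Corollary~\ref{explicit}(3), the order that forces a $k$-connected monochromatic subgraph with more than $2k-2$ vertices lies between $\frac{7+\sqrt2}{2}(k-1)$ and $\lceil\frac{17}{4}(k-1)\rceil$.
It would be interesting to know whether Theorem~\ref{main}(1) holds for all $n>\frac{7+\sqrt2}{2}(k-1)$, which would close this gap.

\end{document}
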